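\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\eps}{\epsilon}
\newcommand{\xb}{\bar x}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\cD}{\mathcal{D}}
\begin{document}

\title{Bottom Flavored Hadrons in the $H^+\to t\bar b\to B+X$ Channel beyond Next-to-Leading Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The energy spectrum of bottom-flavored hadrons has been proposed as a probe of heavy charged Higgs bosons, and it is known at next-to-leading order (NLO) in QCD. In this work we go beyond NLO in the massless scheme of the two Higgs doublet model. At large Mellin moment $N$ we show that the exact $H^+t\bar b$ form factor factorizes also from the $1/N$ correction. We sum the terms $\alpha_s^n\ln^nN/N$ that multiply the Sudakov factor in closed form. We obtain all terms of the next-to-next-to-leading order (NNLO) coefficient function that are singular at the endpoint, for arbitrary $m_t/m_{H^+}$, and the three highest towers of $1/N$ logarithms to all orders. For $m_{H^+}\to m_t$ we determine the non-singlet NNLO coefficient function at all energy fractions, by a crossing relation with the known two-loop kernel of quasi parton distributions.
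\end{abstract}

\maketitle

\section{Introduction}

Two Higgs doublet models (2HDMs) contain a charged scalar $H^\pm$. If it is heavier than the top quark, $H^+\to t\bar b$ is its dominant decay over much of the parameter space. Moosavi Nejad and Sartipi Yarahmadi \cite{MS} proposed to study this decay through the energy of the $B$-hadron formed from the $\bar b$ quark. They computed the spectrum at NLO with a massless bottom quark, and later kept its mass at the same order \cite{MS2}. We know of no result for this spectrum beyond NLO. For top decay, by comparison, soft-gluon resummation \cite{CCM} and NNLO predictions \cite{CGMP} exist.

The spectrum peaks at large energy fraction $x$. There the corrections contain plus distributions, which form the leading power (LP), and powers of $\ln(1-x)$, which form the next-to-leading power (NLP). For massless processes the NLP logarithms have been studied with physical evolution kernels \cite{MV,Grunberg,Ajjath} and with the cancellation of poles in dimensional regularization \cite{ASV,Anastasiou}. In particular, Grunberg \cite{Grunberg} obtained the leading NLP logarithms of the massless deep-inelastic and $e^+e^-$ kernels from an all-order ansatz. The operator structure at NLP was analyzed for the Drell-Yan process in Ref.~\cite{BBJV}. We borrow the pole-cancellation method and this operator analysis. A massive recoiling quark has a different set of momentum regions, and we shall see that it leads to a system of equations that can be solved at every order.

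In the present work we obtain three results.
\begin{enumerate}
\item An all-order formula for the quark coefficient function through NLP, Eqs.~(\ref{main})--(\ref{Kres}), with exact dependence on $m_t/m_{H^+}$. Its LP factor is built from known functions. The NLP factor is new.
\item All terms of the NNLO coefficient function that are singular as $x\to1$, Eq.~(\ref{nnlo}), and the three highest NLP logarithms at third order, Eq.~(\ref{n3lo}).
\item The non-singlet NNLO coefficient function at all $x$ for $m_{H^+}\to m_t$, Eq.~(\ref{static}), expressed through the two-loop kernel of Ref.~\cite{LMQ}.
\end{enumerate}
We use collinear factorization, the standard expansion by regions in its effective-theory form \cite{BS,SCET}, and the published results quoted below. We do not obtain the NNLO correction for general $x$ and general mass ratio simultaneously.

The paper is arranged as follows. Section~\ref{sec:parton} contains the parton-level derivations and results. In Sec.~\ref{sec:hadron} we pass to the hadron spectrum, and Sec.~\ref{sec:concl} gives our conclusions.

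\section{Parton level results in the general 2HDM}
\label{sec:parton}

We consider $H^+(q)\to\bar b(p)+t+X$. The top quark is stable, with pole mass $m$, and $M=m_{H^+}$. We define
\begin{equation}
y=\frac{m^2}{M^2},\quad \Delta=M^2-m^2,\quad r=\frac{\Delta}{m^2},\quad Q=\frac{\Delta}{m},\quad x=\frac{2p\cdot q}{\Delta},\quad \xb=1-x .
\end{equation}
The recoiling system has mass $W^2=(q-p)^2=m^2(1+r\xb)$. We work in $4-2\eps$ dimensions with five massless flavors and set $\mu_R=\mu_F=Q$. The coupling is $a=\alpha_s(Q)/4\pi$, and $\beta_0=\frac{11}{3}C_A-\frac23n_f$. The bare coupling in units of $Q$ is $\hat a=a(1-\beta_0a/\eps+\dots)$.

\subsection{Born width and ${\cal O}(\alpha_s)$ corrections}

The Born width is
\begin{equation}
\Gamma_0=\frac{N_cM(1-y)^2}{8\pi}\sqrt2\,G_F|V_{tb}|^2\left(\bar m_t^2\cot^2\beta+\bar m_b^2\kappa^2\right),
\end{equation}
with $\kappa=\cot\beta$ in model I and $\kappa=\tan\beta$ in model II. The Yukawa masses are $\overline{\rm MS}$ masses at a scale $\nu$. For a kinematically massless $b$ quark the two chiral couplings do not interfere and receive the same corrections. A single $\overline{\rm MS}$ coefficient function therefore covers both models:
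\begin{equation}
\frac{d\Gamma_{\bar b}}{dx}=\Gamma_0\,C(x),\qquad C=\sum_na^nC^{(n)},\qquad C(N)=\int_0^1dx\,x^{N-1}C(x).
\end{equation}
A hat marks a quantity that still contains its poles. We write $\bar N=Ne^{\gamma_E}$, $L=\ln\bar N$, $\ell=\ln\xb$ and $\cD_k=[\ell^k/\xb]_+$.

We need the one-loop result with its $\eps$ dependence. For a gluon of momentum $k$, let $s_b=2p\cdot k$ and $s_t=2p_t\cdot k=\Delta\xb$. The squared amplitude is
\begin{equation}
\frac{|M^{\rm real}|^2}{|M_0|^2}=4g_s^2C_F\left[\frac{\Delta-s_b-s_t}{s_bs_t}-\frac{m^2}{s_t^2}+(1-\eps)\frac{(s_b+s_t)^2}{2\Delta s_bs_t}\right].
\end{equation}
Let $\theta$ be the angle between $k$ and $p$ in the rest frame of $q-p$, and put $\xi=(1-\cos\theta)/2$. Then $s_b=w\xi s_t$ with $w=xr/(1+r\xb)$. The phase space of $p$ gives a factor $x^{1-2\eps}$, and including the two-body decay of $q-p$ we find
\begin{equation}\label{real}
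\hat C^{\rm real}=\frac{4\hat aC_Fe^{\eps\gamma_E}}{\Gamma(1-\eps)}\left(\frac{1+r\xb}{x^2\xb^2}\right)^{\eps}\int_0^1\frac{d\xi}{[\xi(1-\xi)]^\eps}\left[\frac{x}{\xb}\,\frac{1-\xi}{\xi}+(1-\eps)\,\xb\,\frac{(1+w\xi)^2}{2\xi}\right].
\end{equation}

The virtual corrections are $\hat H\delta(\xb)$, where $\hat H=|\hat F(M^2)|^2$ and $\hat F$ is the on-shell heavy-to-light scalar form factor. Its $\overline{\rm MS}$-subtracted form $H=1+aH^{(1)}+\dots$ is known through three loops \cite{BBHL,Fael}. At $q^2=M^2$ the one-loop term is
\begin{equation}
H^{(1)}=C_F\left[12\ln\frac{\nu}{m}-(10-4y)\ln r-4\ln r\ln y+4\Li(-r)+\frac{19\pi^2}{6}\right].
\end{equation}
With $h_1=H^{(1)}+C_F(4-\pi^2/2)$, the sum of both contributions is
\begin{equation}\label{nlo}
C^{(1)}=h_1\delta(\xb)+C_F(8\cD_1-4\cD_0)+2C_F\left[\frac{1+x^2}{\xb}\ln\frac{x^2}{1+r\xb}-2(1+x)\ell+2+\xb\Big(1+2w+\frac{w^2}{2}\Big)\right].
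\end{equation}
Its integral,
\begin{equation}
C_F\left[17+12\ln\frac\nu m+8\Li(y)+4\ln y\ln(1-y)-(10-4y)\ln r-\frac{4\ln y}{1-y}\right],
\end{equation}
is the known correction to the total width \cite{Broadhurst}. The rational part printed in Ref.~\cite{MS} exceeds ours by $2C_Fxu^2/[\xb(1-u)^2]$, where $u=(1-y)x$. Such a term is incompatible with the eikonal limit, so we use Eq.~(\ref{nlo}). Tagging the gluon instead gives, by the same steps,
\begin{equation}
C_g^{(1)}=2C_F\left[\frac{1+\xb^2}{x}\ln(x^2\xb^2)+x-\frac{2\xb}{x}\right].
\end{equation}

\subsection{Factorization through next-to-leading power}
\label{sec:fact}

We take $x\to1$ at fixed $r$. Let $v=(q-p)/W$, $E=v\cdot p\simeq Q/2$, $n=p/E$ and $\omega=W-m\simeq Q\xb/2$. In the rest frame of $v$ the unobserved light partons carry at most the energy $\omega$, so they are all soft. There are three regions: hard, collinear to $p$ with $k^2\sim E\omega$, and soft with $k\sim\omega$. The collinear region is purely virtual.

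We match the decay current onto heavy-quark and soft-collinear effective theory \cite{SCET}, and count powers of $\xb^{1/2}$ relative to the leading amplitude. The leading soft interactions of the collinear fields are absorbed into a Wilson line along $n$. After this step a collinear loop is scaleless unless a power-suppressed vertex feeds soft momentum into it. Through order $\xb$, hard coefficients can enter in three ways.

(i) \emph{Currents with one collinear field.} A soft field strength counts as $\xb^2$ and a soft quark as $\xb^{3/2}$, so soft fields appear only in a single covariant derivative. Apart from operators that vanish by the equations of motion, all these currents are fixed by the on-shell two-particle amplitude. That amplitude is $\hat F(q^2)$ times the tree amplitude, and $q$ is the total momentum of the operator. We may therefore write their sum as $\hat F(M^2)$ times the tree-level expansion of the current. Top-quark loops are included in $\hat F$.

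(ii) \emph{Currents with additional collinear fields.} Those of order $\xb$ have scaleless matrix elements, as do purely collinear corrections to the Lagrangian of that order. Those of order $\xb^{1/2}$ contain one collinear gluon and need one insertion of the Lagrangian of order $\xb^{1/2}$. The soft-quark part of this Lagrangian changes the collinear fermion number and does not contribute. The rest is linear in the soft field $n^\mu G_{\mu\nu_\perp}$. The interference with the leading amplitude is then proportional to a soft vacuum matrix element with one transverse index. It vanishes, because $n$ and $v$ are the only available vectors.

(iii) \emph{Corrections to the heavy-quark Lagrangian.} The kinetic operator has coefficient one to all orders. For the chromomagnetic operator, the soft matrix element of $G^{\mu\nu}$ can only be proportional to $n^\mu v^\nu-n^\nu v^\mu$. This gives zero, since $\sigma_{\mu\nu}v^\nu$ vanishes between heavy-quark spinors.

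There is also no amplitude of order $\xb^{1/2}$ whose square could contribute. It would consist of the leading current and one insertion of $n^\mu G_{\mu\nu_\perp}$, but $p_\perp=0$ and helicity conservation leave nothing with which to contract the transverse index.

Hence $\hat H$ is an overall factor through NLP. The terms it multiplies are of three kinds:
\begin{itemize}
\item the LP soft function $\hat S$;
\item corrections of order $\omega/m\simeq r\xb/2$, which are purely soft;
\item corrections of order $\omega/E\simeq\xb$, which may contain collinear loops and depend only on $E$ and $\omega$.
\end{itemize}
Expanding the phase space, the variables $E$ and $\omega$, and the Mellin transform adds only purely soft terms of the last two kinds.

A term with $n_s$ soft loops, real partons included, and $n_c$ collinear loops scales as $\hat a^{n_s+n_c}\xb^{-(2n_s+n_c)\eps}$. It is scaleless unless $n_s\ge1$. Division by the purely soft series $\hat S$ preserves this structure. We conclude that
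\begin{gather}
\hat C(N)=\hat H\,\hat S(N)\left[1+\frac{\hat R+r\hat K}{N}+{\cal O}(N^{-2})\right],\label{fact}\\
\hat K=\sum_{n\ge1}\hat a^nK_n(\eps)\,e^{2n\eps L},\qquad
\hat R=\sum_{n\ge1}\hat a^n\sum_{k=n+1}^{2n}R_{nk}(\eps)\,e^{k\eps L},\label{modes}
\end{gather}
where $K_n$ and $R_{nk}$ do not depend on $r$ or $N$. Here and below, estimates of power corrections hold up to logarithms. The essential point is that $\hat R$ contains only $n$ different exponentials at $n$ loops.

Through NLP, Eq.~(\ref{real}) equals its eikonal limit times $1-(1-2\eps)\xb+\eps r\xb$. Using $\Gamma(N)/\Gamma(N-2\eps)=N^{2\eps}[1-\eps(1+2\eps)/N+\dots]$ we find
\begin{equation}
\hat S^{(1)}=\frac{2C_F}{\eps^2}\,\frac{1-\eps}{1-2\eps}\,e^{-\eps\gamma_E}\Gamma(1-\eps)\,e^{2\eps L},\qquad
\hat R+r\hat K=\hat a\,\hat S^{(1)}\,(\eps-6\eps^2-2r\eps^2)+{\cal O}(\hat a^2),
\end{equation}
so that
\begin{equation}\label{one}
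R_{12}=2C_F\Big(\frac1\eps-5\Big)+{\cal O}(\eps),\qquad K_1=-4C_F+{\cal O}(\eps).
\end{equation}

\subsection{Cancellation of the collinear poles}
\label{sec:poles}

Mixing with other parton species needs two soft quarks and starts at $1/N^2$. Collinear factorization thus reads $\hat C=CZ$, with
\begin{equation}\label{Z}
\ln Z=-\int_{-\infty}^0d\tau\,P\big(N,a(\tau)\big),\qquad \frac{da(\tau)}{d\tau}=\eps\,a(\tau)+\beta_0a^2(\tau)+\dots,\qquad a(0)=a .
\end{equation}
Here $a(\tau)$ is the coupling at $\mu^2=Q^2e^{-\tau}$, and $P=aP_0+a^2P_1+\dots$ is the timelike non-singlet splitting function. At large $N$,
\begin{equation}\label{P}
P=-AL+B+\frac{A_*L+B_*}{N}+{\cal O}(N^{-2}),
\end{equation}
where $A$, $B$, $A_*$ and $B_*$ depend only on the coupling. This form holds for the known results through three loops \cite{CFP,MMV}. Beyond three loops we take it from the reciprocity relation of Refs.~\cite{DMS,BK}. The coefficients we need are
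\begin{gather}
A=4C_Fa+A_2a^2+\dots,\qquad A_2=C_F\Big[\Big(\frac{16}{3}-8\zeta_2\Big)C_A+\frac{20}{3}\beta_0\Big],\nonumber\\
A_*=16C_F^2a^2+\dots,\qquad B_*=-2C_Fa-\Big(\frac{A_2}{2}+12C_F^2+4C_F\beta_0\Big)a^2+\dots
\end{gather}
Let $\Omega$ be the coefficient of $1/N$ in $\ln Z$. Then
\begin{equation}\label{cond}
\hat R+r\hat K-\Omega=R+rK+{\cal O}(\eps)
\end{equation}
must be finite.

Since $\Omega$ does not depend on $r$, $\hat K$ is finite by itself. It depends only on $\hat ae^{2\eps L}$. Hence $K$ is a power series in $\alpha_s(Q/\bar N)$ with constant coefficients.

To find $R$, assign the degree $j+i-n$ to a monomial $a^n\eps^{-j}L^i$. The exponentials in Eq.~(\ref{modes}) have degree zero. Up to terms of lower degree, $\hat a=a/(1+\beta_0a/\eps)$. By Eq.~(\ref{P}), $\Omega$ has degree at most zero.

We show by induction that $R_{nk}$ has poles of order at most $n$. Assume this for all lower orders. Let the highest pole among the $R_{nk}$ have order $j$ and coefficients $\rho_k$. If $j>n$, the terms $a^n\eps^{i-j}L^i$ with $0\le i\le n-1$ are singular and receive no other contribution. Equation~(\ref{cond}) then requires
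\begin{equation}
\sum_{k=n+1}^{2n}k^i\rho_k=0,\qquad i=0,\dots,n-1 .
\end{equation}
This is a Vandermonde system, so all $\rho_k$ vanish, which is a contradiction.

For $j=n$, the same $n$ terms give an inhomogeneous system with the same matrix. Its right-hand side contains only the degree-zero parts of $\Omega$ and of the lower orders. Therefore $R$ has no term $a^nL^i$ with $i>n$. Moreover, the terms $a^nL^n$ are fixed uniquely by the degree-zero part $\Omega_0$ of $\Omega$, with one-loop running. It is enough to exhibit one solution.

With one-loop running, put $U(\tau)=\beta_0\hat ae^{\eps\tau}/\eps$, so that $a(\tau)=\eps U/[\beta_0(1-U)]$. The functions
\begin{equation}
G(\tau)=-\frac{\ln(1-U)}{\beta_0},\qquad Y(\tau)=-\frac{\ln(1-U)+\Li(U)}{\beta_0^2}
\end{equation}
satisfy $G'=a(\tau)$ and $Y''=a^2(\tau)$. Equation~(\ref{Z}) gives $\Omega_0=2C_FG(0)-16C_F^2L\,Y'(0)$. With $U_k=U(kL)$ and $\chi=(1-U_1)/(1-U_2)$, consider
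\begin{equation}\label{sol}
\hat R_0=2C_FG(2L)+\frac{16C_F^2}{\beta_0^2}\Big[\Li(U_2)-\Li(U_1)+\Li(1-\chi)\Big].
\end{equation}
This is a power series in $U_1$ and $U_2$ that vanishes at $U_2=0$. It therefore has the form (\ref{modes}). From the definitions of $G$ and $Y$ we have $\ln\chi=\beta_0\int_L^{2L}d\tau\,a(\tau)$ and
\begin{equation}
\hat R_0-\Omega_0=2C_F\int_0^{2L}\!d\tau\,a(\tau)-16C_F^2\int_L^{2L}\!d\tau\int_0^\tau\!d\tau'a^2(\tau')+\frac{16C_F^2}{\beta_0^2}\Big[\ln\chi+\Li(1-\chi)\Big].
\end{equation}
The expansion of $a(\tau)$ in $a$ has no poles, so this expression is finite, and Eq.~(\ref{sol}) is the solution.

At $\eps=0$ we have $a(\tau)=a/(1-\beta_0a\tau)$. With $\lambda=\beta_0aL$, this gives $\chi=(1-\lambda)/(1-2\lambda)$, and the double integral equals $(\ln\chi-\lambda)/\beta_0^2$. The sum of all terms $a^nL^n$ is thus
\begin{align}
R_0(\lambda)&=-\frac{2C_F}{\beta_0}\ln(1-2\lambda)+\frac{16C_F^2}{\beta_0^2}\left[\lambda+\Li\Big(\frac{-\lambda}{1-2\lambda}\Big)\right]\label{R0}\\
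&=4C_FaL+(4C_F\beta_0-28C_F^2)\,a^2L^2+\Big(\frac{16}{3}C_F\beta_0^2-\frac{448}{9}C_F^2\beta_0\Big)a^3L^3+\dots\nonumber
\end{align}

This algebra can be tested on Higgs production in gluon fusion, where the third order is known. There one has two incoming legs, $C_F\to C_A$, and the opposite sign of $A_*$. We accordingly reverse the second term of Eq.~(\ref{R0}), double the result, and act with $-\beta_0a^2\partial_a$ to form the physical kernel. This gives
\begin{equation}
-\big(16\beta_0^2C_A+112\beta_0C_A^2\big)a^3L^2-\Big(32\beta_0^3C_A+\frac{896}{3}\beta_0^2C_A^2\Big)a^4L^3 ,
\end{equation}
in agreement with the coefficients obtained from the explicit calculations \cite{Anastasiou,dFMMV}.

\subsection{The single logarithm at two loops}

The term $a^2L$ of $R$ requires $R_{23}$, which comes from one collinear loop and one soft gluon. In the gauge $n\cdot A=0$, the only scalar one-gluon structure of this order is $k_\perp\cdot\varepsilon_\perp/(E\,n\cdot k)$. Its spin-dependent partner, $[\gamma_\perp^\mu,\gamma_\perp^\nu]k_\mu\varepsilon_\nu$, drops out of the interference. The eikonal amplitude is $-k_\perp\cdot\varepsilon_\perp/(n\cdot k\,v\cdot k)$.

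At every angle, the ratio of the two is therefore $v\cdot k/E\simeq\xb$ times $(-s_b)^{-\eps}$ times a constant. We can fix the constant in the limit $k\parallel p$, where the gluon momentum fraction is $z\simeq\xb$.

In that limit the tree kernel is $p_0=C_F[2(1-z)/z+(1-\eps)z]$. The one-loop splitting amplitude \cite{BDKS} adds to it
\begin{gather}
2\hat a\,c_\eps\Big(\frac{Q^2}{s_b}\Big)^\eps\left\{-\frac{p_0}{\eps^2}\Big[C_Af(z)+(2C_F-C_A)\big(f(1-z)-1\big)\Big]+\frac{C_F(C_A-C_F)}{1-2\eps}\big[1+{\cal O}(z)\big]\right\},
\end{gather}
where $f(z)={}_2F_1(1,-\eps;1-\eps;1-1/z)$ and $c_\eps=1+{\cal O}(\eps^2)$. For small $z$,
\begin{equation}
f(z)=\frac{\pi\eps}{\sin\pi\eps}\Big(\frac{1-z}{z}\Big)^\eps+\frac{\eps z}{1+\eps}+\dots,\qquad f(1-z)=1+\frac{\eps z}{1-\eps}+\dots
\end{equation}
The terms with $z^{-\eps}$ belong to the soft region. The others multiply the eikonal term by $2\hat ac_\eps(Q^2/s_b)^\eps\,\xb\,J$, with
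\begin{equation}
J=-\frac{2C_F}{\eps(1-\eps)}+\frac{2C_A}{1-\eps^2}+\frac{C_A-C_F}{2(1-2\eps)}=-\frac{2C_F}{\eps}+\frac52(C_A-C_F)+{\cal O}(\eps).
\end{equation}
This agrees with the one-loop collinear function of Ref.~\cite{BBJV}. We insert this factor into Eq.~(\ref{real}), with $s_b=Q^2\xb\xi$, and take the Mellin transform:
\begin{equation}
R_{23}=8C_FJ\int_0^1d\xi\,\xi^{-1-2\eps}(1-\xi)^{1-\eps}\,\big[1+{\cal O}(\eps^2)\big]=\frac{8C_F^2}{\eps^2}+\frac{26C_F^2-10C_FC_A}{\eps}+{\cal O}(1).
\end{equation}

At order $a^2$, Eq.~(\ref{cond}) states that
\begin{equation}\label{two}
-\frac{\beta_0}{\eps}R_{12}e^{2\eps L}+R_{23}e^{3\eps L}+R_{24}e^{4\eps L}+\frac{C_F\beta_0}{\eps^2}-\frac1\eps\Big(\frac{A_2}{4}+6C_F^2+2C_F\beta_0-8C_F^2L\Big)
\end{equation}
is finite. The poles without $L$ give
\begin{equation}
R_{24}=\frac{C_F\beta_0-8C_F^2}{\eps^2}+\frac1\eps\Big(\frac{A_2}{4}-8C_F\beta_0-20C_F^2+10C_FC_A\Big)+{\cal O}(1).
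\end{equation}
The coefficient of $L/\eps$ is then $-4C_F\beta_0+24C_F^2+4(C_F\beta_0-8C_F^2)+8C_F^2=0$. This is an independent check of Eq.~(\ref{fact}). The finite part of Eq.~(\ref{two}) reproduces the $L^2$ term of Eq.~(\ref{R0}). Its $L$ term is $A_2-12C_F\beta_0-2C_F^2+10C_FC_A$.

\subsection{Analytical results for $d\Gamma/dx$ at parton level}

Collecting the above, we arrive at
\begin{align}
C(N)&=H\,S(N)\left[1+\frac{R+rK}{N}+{\cal O}(N^{-2})\right],\label{main}\\
R&=R_0(\lambda)-10C_Fa+\big(A_2-12C_F\beta_0-2C_F^2+10C_FC_A\big)a^2L+\dots,\label{Rres}\\
K&=-4C_F\,\frac{\alpha_s(Q/\bar N)}{4\pi}+{\cal O}\big(\alpha_s^2(Q/\bar N)\big).\label{Kres}
\end{align}
The dots stand for a constant at order $a^2$ and for terms $a^nL^i$ with $n\ge3$ and $i\le n-1$.

The soft function is the correlator of a static quark attached to a lightlike Wilson line, at fixed energy $\omega$. This is the definition of the heavy-quark jet function of Refs.~\cite{FHMS,JSS}, which is known to three loops \cite{CBMS}. The same function governs the threshold limit of quasi parton distributions \cite{JLS}, whose power corrections were studied in Ref.~\cite{LS}.

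Its evolution equation is $d\ln S/d\ln\mu=2A\ln(\bar N\mu/Q)+\gamma_B$, with $\gamma_B=4C_Fa+\dots$. It is integrated from $\mu=Q/\bar N$, where $S$ contains no logarithms, to $\mu=Q$. With Refs.~\cite{Fael,CBMS} and the four-loop cusp anomalous dimension \cite{HKM}, the factor $HS$ has N$^3$LL$'$ accuracy. The first terms are
\begin{align}
\ln S={}&aC_F(4L^2+4L+4+\zeta_2)+a^2\Big[\frac83C_F\beta_0L^3+(A_2+4C_F\beta_0)L^2+b_{21}L+b_{20}\Big]\nonumber\\
&+a^3\Big[\frac83C_F\beta_0^2L^4+\dots\Big]+\dots,\qquad b_{21}=\frac{188}{9}C_F\beta_0+\Big(\frac{40}{9}-8\zeta_2-20\zeta_3\Big)C_FC_A ,
\end{align}
where the constant $b_{20}$ is given in Ref.~\cite{JSS}.

The terms omitted in Eqs.~(\ref{Rres}) and (\ref{Kres}) contribute at most $a^nL^{2n-4}/N$ to $C(N)$. The towers $L^{2n-1}/N$, $L^{2n-2}/N$ and $L^{2n-3}/N$ are therefore known for every $n$.

To return to $x$ space we expand in $\eta$ the correspondences
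\begin{equation}\label{inv}
e^{-\eta L}\leftrightarrow\frac{e^{-\eta\gamma_E}}{\Gamma(1+\eta)}\Big[\eta\,\xb^{\eta-1}+\frac{\eta(\eta-1)}{2}\xb^\eta\Big],\qquad
\frac{e^{-\eta L}}{N}\leftrightarrow\frac{e^{-\eta\gamma_E}}{\Gamma(1+\eta)}\,\xb^\eta ,
\end{equation}
which hold up to ${\cal O}(N^{-2})$. At NNLO this gives
\begin{align}
C^{(2)}={}&h_2\,\delta(\xb)+32C_F^2\,\cD_3-(48C_F^2+8C_F\beta_0)\,\cD_2\nonumber\\
&+\big[8C_Fh_1+(16-64\zeta_2)C_F^2+8C_F\beta_0+2A_2\big]\cD_1\nonumber\\
&+\big[-4C_Fh_1+(32\zeta_2+64\zeta_3)C_F^2+8\zeta_2C_F\beta_0-b_{21}\big]\cD_0\nonumber\\
&-32C_F^2\,\ell^3+\big[(20-16r)C_F^2+8C_F\beta_0\big]\ell^2\nonumber\\
&-\big[8C_Fh_1+(14-64\zeta_2-16r)C_F^2+10C_FC_A-8rC_F\beta_0+2A_2\big]\ell+{\cal O}(1).\label{nnlo}
\end{align}
The remainder is bounded as $x\to1$. The coefficient $h_2$ is obtained from the $a^2$ term of $HS$ by the replacements $L\to0$, $L^2\to-\zeta_2$, $L^3\to-2\zeta_3$ and $L^4\to\frac32\zeta_4$.

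At third order all distributions follow from $HS$ in the same way. The regular part is
\begin{align}
C^{(3)}_{\rm reg}={}&-64C_F^3\,\ell^5+\Big[(112-32r)C_F^3+\frac{160}{3}C_F^2\beta_0\Big]\ell^4\nonumber\\
&-\Big[32C_F^2h_1+(136-512\zeta_2-64r)C_F^3+40C_F^2C_A+16C_FA_2\nonumber\\
&\qquad+\frac{608-384r}{9}C_F^2\beta_0+\frac{32}{3}C_F\beta_0^2\Big]\ell^3+{\cal O}(\ell^2).\label{n3lo}
\end{align}

\subsection{NNLO corrections at all $x$ for $m_{H^+}\to m_t$}

We now take $r\to0$ at fixed $x$, so that the top quark is a static color source. In this subsection $C$ is the non-singlet coefficient function, that is, the difference between the functions for $\bar b$ and for another light antiquark. It differs from the $\bar b$ function only at ${\cal O}(N^{-2})$.

Let $\rho_+(\omega,E)$ be the spectral density for the static current to create an antiquark of energy $E$ together with other partons of total energy $\omega$. It is normalized to $\delta(\omega)$ at tree level. The phase space gives $x^{1-2\eps}$ and the spin sum gives $x$, so
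\begin{equation}\label{rhoplus}
\hat C(x)=\hat{\cal N}\,x^{2-2\eps}\,\frac Q2\,\rho_+\Big(\frac{Q\xb}{2},\frac{Qx}{2}\Big).
\end{equation}
Here $\hat{\cal N}$ is the squared coefficient that matches the QCD current onto the static one. Its renormalized form is known to two loops \cite{BG}, and begins as ${\cal N}=1+aC_F[4-6\ln r+12\ln(\nu/m)]$.

Let $\rho_-$ be the corresponding density for the absorption of a quark of energy $E$. The static propagator is a Wilson line $[tv,0]$. Hence
\begin{equation}\label{quasi}
\int d\omega\,\rho_-\,e^{i(E-\omega)t}=\frac{\langle p|\bar q(tv)\,v_\mu\gamma^\mu\,[tv,0]\,q(0)|p\rangle}{2E}
=\sum_n\hat a^ne^{n\eps L_t}\int d\alpha\,\hat c_n(\alpha)\,e^{i\alpha Et},
\end{equation}
where $L_t=\ln(-t^2Q^2e^{2\gamma_E}/4+i0)$. This is the operator that defines quasi parton distributions, continued to timelike separation.

The bare kernel factorizes as $\hat c=Z_O\,c\otimes Z_S$. The constant $Z_O$ cancels the poles of $\hat{\cal N}$, and $Z_S$ is the spacelike analogue of $Z$. Li, Ma and Qiu \cite{LMQ} give the finite non-singlet kernel $c(\alpha,L_t)$ analytically through two loops. In their notation it is $\frac i2\hat K^z$. Its one-loop term is
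\begin{equation}\label{cone}
c^{(1)}=C_F(3L_t+7)\,\delta(1-\alpha)+2C_F\Big[4(1-\alpha)-(L_t+1)\frac{1+\alpha^2}{1-\alpha}-\frac{4\ln(1-\alpha)}{1-\alpha}\Big]_+ .
\end{equation}
Inverting Eq.~(\ref{quasi}) for $\omega<E$ gives
\begin{equation}\label{rhominus}
\rho_-=\sum_n\hat a^n\Big(\frac{Qe^{\gamma_E}}{2}\Big)^{2n\eps}\int_{1-\omega/E}^1d\alpha\,\hat c_n(\alpha)\,\frac{[\omega-E(1-\alpha)]^{-1-2n\eps}}{\Gamma(-2n\eps)} .
\end{equation}

We continue $E\to e^{-i\pi}E$ at fixed $\omega$, in the spirit of the two-loop Drell-Levy-Yan relations \cite{SV,BRN}. There are three types of contribution.
\begin{itemize}
\item Tree-level contributions have integrands that are rational in $E$. They go over directly into those of $\rho_+$.
\item In the real-virtual term, the soft region contains only integer powers of $E$ and crosses in the same way. The hard and collinear regions are real for $\rho_-$ and scale as $E^{-2\eps}$ and $E^{-\eps}$. In $\rho_+$ they acquire the factors $\cos2\pi\eps$ and $\cos\pi\eps$, which are the real parts of the phases from the continuation. This identifies the two sides at small $\omega/E$. The equality extends to all $0<x<1$, where neither side is singular.
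\item The purely virtual term continues to $\hat F^2$, whereas $\rho_+$ contains $|\hat F|^2={\rm Re}\,\hat F^2+2({\rm Im}\,\hat F)^2$.
\end{itemize}
At one loop the only imaginary part is that of $\hat F^2$. Through two loops the three statements therefore combine into one: in moment space, $\ln\hat C$ is the real part of the logarithm of the continued expression.

For a function of $\alpha$ define
\begin{equation}\label{tilde}
\tilde f(x)=-x\,f(1/x),\qquad (1-\alpha)^\eta\to e^{i\pi\eta}(\xb/x)^\eta .
\end{equation}
Distributions are continued as the coefficients in the expansion of $(1-\alpha)^{\eta-1}$ in $\eta$. This map commutes with Mellin convolutions, as one sees by inverting the integration variable.

After the continuation, Eq.~(\ref{rhominus}) runs over $1<\alpha<1/x$. With $\alpha=1/z$, the square bracket becomes $(Q/2)(1-x/z)$. Equation~(\ref{rhoplus}) is then the convolution of $z^{-2\eps}\tilde{\hat c}_n(z)$ with $x^{2-2\eps}\xb^{-1-2n\eps}e^{2n\eps\gamma_E}/\Gamma(-2n\eps)$. In moment space,
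\begin{equation}
\ln\frac{\hat C(N)}{\hat{\cal N}}={\rm Re}\ln\hat X(N-2\eps),\qquad
\hat X(N)=\sum_n\hat a^n\,\tilde{\hat c}_n(N)\,\frac{e^{2n\eps\gamma_E}\,\Gamma(N+2)}{\Gamma(N+2-2n\eps)} .
\end{equation}
Since $Z_O$ and $Z_S$ do not depend on $t$, we have $\hat X=Z_OX\tilde Z_S$. At $\eps=0$ the finite factor is
\begin{equation}\label{X}
X(N)=\tilde c(N,L_t)\quad\text{with}\quad L_t\to2\Psi,\quad L_t^2\to4\big[\Psi^2-\psi'(N+2)\big],\quad\Psi=\psi(N+2)+\gamma_E .
\end{equation}

Let $\tilde P_k$ be the real parts of the continued spacelike splitting functions, so that $\tilde P_0=P_0$. With a prime denoting $\partial_N$, we find
\begin{equation}
{\rm Re}\ln\tilde Z_S(N-2\eps)=a\Big[-\frac{P_0}{\eps}+2P_0'\Big]+a^2\Big[\frac{\beta_0P_0}{2\eps^2}-\frac{\tilde P_1+2\beta_0P_0'}{2\eps}+\tilde P_1'+\beta_0P_0''\Big]+{\cal O}(\eps).
\end{equation}
The poles equal those of $\ln Z$ if $P_1=\tilde P_1+2\beta_0P_0'$. The known two-loop quark-to-quark splitting functions \cite{CFP} satisfy this relation, which checks the continuation. The finite part is our last result,
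\begin{equation}\label{static}
C(N)={\cal N}\,|X(N)|\,\exp\Big\{2aP_0'(N)+a^2\big[P_1'(N)-\beta_0P_0''(N)\big]\Big\}+{\cal O}(a^3)+{\cal O}(r).
\end{equation}
It holds for real $N$, and so fixes $C^{(2)}(x)$ at all $x$. In $x$ space each prime is a factor $\ln x$.

As a further check, Eqs.~(\ref{cone}), (\ref{tilde}) and (\ref{X}) give, for $x<1$,
\begin{equation}
{\rm Re}\,X^{(1)}=2C_F\Big[\frac{1+x^2}{\xb}(2\ell-1)+2\xb\Big].
\end{equation}
Adding $2P_0(x)\ln x$ reproduces Eq.~(\ref{nlo}) at $r=0$. The coefficients of $\delta(\xb)$ agree as well.

Because $R$ is independent of $r$, the $1/N$ term of Eq.~(\ref{static}) also determines the two-loop constant in Eq.~(\ref{Rres}), for every charged Higgs mass. We have not reduced this constant to a number.

\section{Energy spectrum of $B$-hadrons}
\label{sec:hadron}

Let $x_B=2p_B\cdot q/\Delta$. As in Ref.~\cite{MS}, we do not count hadrons from the subsequent top decay. The moments of $d\Gamma/dx_B$ are
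\begin{equation}
\Gamma_B(N)=\Gamma_0\sum_jC_j(N)\,D_j^B(N,Q),
\end{equation}
where $D_j^B$ are the fragmentation functions.

The gluon coefficient is ${\cal O}(1/N)$, because it needs a soft antiquark. If the gluon fragmentation function is generated by evolution from a scale $\mu_0$, as in Ref.~\cite{MS}, then $D_g^B/D_b^B$ is also ${\cal O}(1/N)$. Through NLP the spectrum is therefore given by the quark channel alone:
\begin{equation}\label{hadron}
\Gamma_B(N)=\Gamma_0\,H\,S(N)\Big[1+\frac{R+rK}{N}\Big]D_b^B(N,\mu_0)\,\exp\int_{\mu_0^2}^{Q^2}\frac{d\mu^2}{\mu^2}\,P\big(N,\alpha_s(\mu)\big).
\end{equation}
Apart from the normalization $\Gamma_0H$, the charged Higgs mass enters only through the scale $Q$ and the term linear in $r$.

For five flavors the expansion of the NLP factor is
\begin{equation}
R+rK=a\Big[\frac{16}{3}L-\frac{40}{3}-\frac{16}{3}r\Big]+a^2\Big[-\frac{80}{9}L^2+\Big(\frac{88}{27}-\frac{16\pi^2}{3}-\frac{736}{9}r\Big)L+{\rm const}\Big]+\dots
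\end{equation}
Running the coupling in the one-loop term would give only the first term of Eq.~(\ref{R0}), and hence $+\frac{368}{9}a^2L^2$. The dilogarithm contributes $-\frac{448}{9}a^2L^2$ and reverses the sign. Such an estimate is thus inadequate already at NNLO.

Equation~(\ref{hadron}) requires $N\gg\max(1,r)$ and $\lambda<1/2$. For $m_t=173$~GeV one has $r\simeq0.34$ at $m_{H^+}=200$~GeV and $r\simeq4.3$ at $400$~GeV. For the heavier mass the expansion therefore applies only closer to the endpoint. At moderate $N$ it should be matched to Eq.~(\ref{nlo}), and for small $r$ also to Eq.~(\ref{static}). A numerical prediction needs fragmentation functions fitted at the same accuracy, and we do not present one here.

\section{Conclusions}
\label{sec:concl}

We have extended the $B$-hadron spectrum in $H^+\to t\bar b$ beyond NLO. Near the endpoint all radiation is soft and the full form factor factorizes through NLP. The $n$-loop NLP term then contains only $n$ different scalings with $N$. Cancellation of the collinear poles fixes its highest logarithm at every order, and these logarithms sum to Eq.~(\ref{R0}). One collinear loop supplies the remaining singular term at NNLO. For $m_{H^+}\to m_t$, the non-singlet NNLO coefficient function follows at all $x$ from the quasi parton distribution kernel.

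Three parts of the NNLO correction remain open. The first is the two-loop constant in $K$, which should be accessible from the massive jet function of Ref.~\cite{HLS}. The second consists of the quark-channel terms that vanish both for $x\to1$ and for $m_{H^+}\to m_t$. The third consists of the gluon, wrong-charge and pure-singlet channels, which affect the $B$-hadron spectrum only beyond NLP.

\end{document}
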